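\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=28mm,right=22mm,top=25mm,bottom=30mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\pa}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sing}{sing\,supp}
\DeclareMathOperator{\im}{Im}

\title{Two-phase heat conductors with a surface of the\\ constant flow property far from the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A heat conductor in $\RR^N$, $N\ge2$, is made of a core and a shell with different conductivities, and is heated from outside. Cavallina, Magnanini and Sakaguchi proved that it consists of concentric balls if the heat flux depends only on time on a suitable surface which surrounds the core and is closer to the boundary than to the core. We study what happens when these restrictions are dropped.

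For the Cauchy problem, we prove spherical symmetry when the surface is the boundary of an arbitrary Lipschitz subdomain. The surface may lie in the core, cross the interface, or be the boundary of the conductor, and the flux need only have the form $d(t)f(x)$. For the initial-boundary value problem, we remove the closeness assumption. We also treat surfaces which do not surround the core, including surfaces inside it, when the core is convex, or when it is connected and the surface lies in the poorer conductor.
\end{abstract}

\section{Introduction}

This paper deals with an overdetermined problem for heat diffusion in a composite conductor. The model for such problems is Serrin's theorem \cite{Se}: only in a ball does the torsion function have constant normal derivative. Parabolic counterparts, in which the heat flux across the boundary depends only on time, are due to Alessandrini and Garofalo \cite{AG} and to Savo \cite{Sav}, who called this condition the \emph{constant flow property}. Magnanini and Sakaguchi \cite{MS} obtained symmetry from an interior surface which is isothermic at all times, and Sakaguchi \cite{Sa1,Sa2} extended their theorem to two phases.

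We use the setting of \cite{CMS}. Let $\Om\subset\RR^N$, $N\ge2$, be a bounded $C^2$ domain. The \emph{core} $D$ is a nonempty $C^2$ open set with finitely many components and $\ol D\subset\Om$. The \emph{shell} $S=\Om\setminus\ol D$ is assumed to be connected. The conductivity $\sigma$ takes the positive values $\sigma_c$, $\sigma_s$, $\sigma_m$ in $D$, $\Om\setminus D$, $\Om^c=\RR^N\setminus\Om$ respectively, with $\sigma_c\ne\sigma_s$. The temperature $u$ is the bounded solution either of the initial-boundary value problem
\begin{equation}\label{ibvp}
u_t=\dv(\sigma\nabla u)\ \text{ in }\Om\times(0,\infty),\qquad u=1\ \text{ on }\pa\Om\times(0,\infty),\qquad u(\cdot,0)=0,
\end{equation}
or of the Cauchy problem
\begin{equation}\label{cauchy}
u_t=\dv(\sigma\nabla u)\ \text{ in }\RR^N\times(0,\infty),\qquad u(\cdot,0)=\cX_{\Om^c}.
\end{equation}
A hypersurface $\Ga$ with unit normal $\nu$ has the constant flow property if, for some function $d$,
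\begin{equation}\label{cfp}
\sigma\,\pa_\nu u(x,t)=d(t)\quad\text{for }(x,t)\in\Ga\times(0,\infty).
\end{equation}
Cavallina, Magnanini and Sakaguchi considered a domain $G$ and a connected component $\Ga$ of $\pa G$, of class $C^2$, such that
\begin{equation}\label{enclose}
\ol D\subset G\subset\ol G\subset\Om,\qquad \dist(\Ga,\pa\Om)=\dist(\pa G,\pa\Om).
\end{equation}

\begin{known}[{\cite[Theorem 1.2]{CMS}}]\label{A}
Let $u$ solve \eqref{ibvp} or \eqref{cauchy}. Assume \eqref{cfp}, \eqref{enclose} and
\begin{equation}\label{near}
\dist(x,\pa\Om)\le\dist(x,\ol D)\quad\text{for every }x\in\pa G.
\end{equation}
Then $\Om$ and $D$ are concentric balls.
\end{known}

Condition \eqref{near} is needed there to apply a balance law in balls which are centered on $\Ga$, touch $\pa\Om$ and avoid the core. Cavallina and Poggesi \cite{CPo} extended Theorem \ref{A}, for \eqref{ibvp}, to rough cores with many phases, still assuming \eqref{near} and $\ol D\subset G$. Cavallina and Pinamonti \cite{CPi} allow any Lipschitz subdomain and a discrete set of times, for one phase and for a surface on which both the flux and the temperature are constant.

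Our first result removes all restrictions on the position of $G$ in $\Om$ for the Cauchy problem, and weakens \eqref{cfp} as well. The flux is understood in the usual weak sense:
\[
\langle\sigma\pa_\nu u,\eta\rangle=\int_G(\sigma\nabla u\cdot\nabla\eta+u_t\eta)\,dx,\qquad\eta\in H^1(G).
\]

\begin{theorem}\label{T1}
Let $u$ solve \eqref{cauchy} and let $G\subset\Om$ be any Lipschitz domain. If there are a real $f\in H^{-1/2}(\pa G)$ and a real function $d$ such that
\begin{equation}\label{sep}
\sigma\,\pa_\nu u(\cdot,t)=d(t)f\quad\text{on }\pa G\ \text{ for every }t>0,
\end{equation}
then $\Om$ and $D$ are concentric balls.
\end{theorem}

The case $G=\Om$, $f=1$ was obtained in \cite[Theorem 1.6(b)]{CMS} when $\sigma_s=\sigma_m$ and, for $N\ge3$, a component of $\pa\Om$ is strictly convex. For an isothermic interface, see Kang and Sakaguchi \cite{KS}.

Next, \eqref{near} can simply be deleted from Theorem \ref{A}, for both problems.

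\begin{theorem}\label{T2}
Let $u$ solve \eqref{ibvp} or \eqref{cauchy}. If \eqref{cfp} and \eqref{enclose} hold, then $\Om$ and $D$ are concentric balls.
\end{theorem}

Finally, for \eqref{ibvp} we consider surfaces which need not surround the core.

\begin{theorem}\label{T3}
Let $u$ solve \eqref{ibvp}. Let $G$ be a domain with $\ol G\subset\Om$ whose boundary $\Ga$ is connected, of class $C^2$ and disjoint from $\pa D$. Assume one of the following:
\begin{itemize}
\item[\rm(a)] $D$ is convex;
\item[\rm(b)] $\Ga\subset S$ and $\sigma_s<\sigma_c$;
\item[\rm(c)] $\Ga\subset D$, $\sigma_c<\sigma_s$ and $D$ is connected.
\end{itemize}
If \eqref{cfp} holds, then $\Om$ and $D$ are concentric balls.
\end{theorem}

It is natural to expect that, also for \eqref{ibvp}, constant flow on the boundary of any subdomain forces symmetry. We do not prove this in full. Theorems \ref{T2} and \ref{T3} leave open surfaces which meet $\pa D$, surfaces inside a disconnected core, and surfaces in the better conductor when the core is neither convex nor surrounded.

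The proof of Theorem \ref{T1} uses neither short times nor Aleksandrov's theorem. We continue the Laplace transform of $u$ to the bottom of the continuous spectrum. There it is complex valued, \eqref{sep} forces its argument to be constant in $\Om$, and this determines the Newtonian potential of $\Om$. For the other two theorems we follow \cite{MS,CMS} in deriving a Weingarten equation, with the balance law replaced by an analysis along the fastest paths from $\pa\Om$ to $\Ga$. When $\Ga$ lies in the core these paths are refracted, and the interface could conceivably correct the lack of symmetry of $\pa\Om$, as a lens does. We exclude this by following the echoes of the associated wave equation.

Section \ref{S2} collects preliminary facts and Section \ref{S3} proves Theorem \ref{T1}. Section \ref{S4} describes the first arrival of heat at $\Ga$. Surfaces in the shell are treated in Section \ref{S5}, and surfaces in the core in Section \ref{S6}.

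\section{Preliminaries}\label{S2}

As in \cite{CMS}, we use the transform
\[
w_k(x)=k^2\int_0^\infty e^{-k^2t}u(x,t)\,dt,\qquad k>0 .
\]
It satisfies $0<w_k\le1$ and $\dv(\sigma\nabla w_k)=k^2w_k$ in $\Om$. As $k\to\infty$, $w_k\to b$ uniformly on $\pa\Om$, where $b=1$ for \eqref{ibvp}, and $b=\sqrt{\sigma_m}/(\sqrt{\sigma_s}+\sqrt{\sigma_m})$ for \eqref{cauchy} by \cite[Proposition E]{CMS}.

The following is the last step of the proof of Theorem \ref{A}; see \cite[Subsections 4.2, 4.3]{CMS}. It rests on \cite{Sa2}.

\begin{known}\label{B}
Let $u$ solve \eqref{ibvp} or \eqref{cauchy}. If $u(\cdot,t)$ is radial in $S$ about a fixed point for all $t>0$, then $\Om$ and $D$ are concentric balls.
\end{known}

It suffices that every $w_k$ be radial about that point in some open subset of $S$. Indeed, a radial solution extends to all positive radii, and $w_k$ is analytic in the connected set $S$.

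We denote by $\kappa_1,\dots,\kappa_{N-1}$ the eigenvalues of $\nabla\nu$ on the tangent space of $\Ga$. We need the case of Aleksandrov's theorem that is used in \cite{MS}.

\begin{known}[\cite{Al}]\label{C}
Let $\Ga$ be a compact connected analytic hypersurface and $L>0$. If all $1+L\kappa_j$ are positive and $\prod_j(1+L\kappa_j)$ is constant, then $\Ga$ is a sphere.
\end{known}

\begin{lemma}\label{ucp}
If $z\in H^1(\Om)$ solves $\dv(\sigma\nabla z)=\lambda z$ and vanishes on a nonempty open set, then $z=0$.
\end{lemma}

\begin{proof}
By analyticity $z$ vanishes in a component of $\Om\setminus\pa D$. If $z$ vanishes on one side of $\pa D$ near some point, then $\sigma\nabla z$ is a constant multiple of $\nabla z$ there. So $z$ is analytic near that point and vanishes on both sides. Since $\Om$ is connected, the claim follows.
\end{proof}

The next lemma is the familiar fact that a minimizing ray has no focal points before its end.

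\begin{lemma}\label{hess}
Let $M_0,\dots,M_m$ be $C^2$ hypersurfaces, $\varphi\in C^2(M_0)$ and $c_i>0$. Suppose that $\varphi(z_0)+\sum_{i=1}^mc_i|z_i-z_{i-1}|$, $z_i\in M_i$, has a local minimum at which each segment has positive length and is normal to the two hypersurfaces it joins. Then its Hessian in $(z_0,\dots,z_{m-1})$ is positive definite there.
\end{lemma}

\begin{proof}
The full Hessian is nonnegative, so a null vector $(e_0,\dots,e_{m-1},0)$ lies in its kernel. It is block tridiagonal with invertible off-diagonal blocks. Its rows, read from the last one, give $e_{m-1}=0,\dots,e_0=0$.
\end{proof}

\section{The Cauchy problem: proof of Theorem \ref{T1}}\label{S3}

Rescaling time, we assume $\sigma_m=1$.

\subsection{Continuation to imaginary $k$}

Let $\Phi_k(x)=(2\pi)^{-N/2}(k/|x|)^{N/2-1}K_{N/2-1}(k|x|)$ be the fundamental solution of $k^2-\Delta$, and $\Phi_0$ that of $-\Delta$. The function $v_k=1-w_k\in H^1(\RR^N)$ solves $k^2v_k-\dv(\sigma\nabla v_k)=k^2\cX_\Om$. Hence
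\begin{equation}\label{rep}
v_k=\Phi_k*\bigl(k^2\cX_\Om+\dv((\sigma-1)E_k)\bigr),\qquad E_k=\nabla v_k|_\Om .
\end{equation}
With $Q_kF=(\nabla\dv\Phi_k*F)|_\Om$, this gives the Lippmann--Schwinger equation
\begin{equation}\label{LS}
E_k-Q_k\bigl((\sigma-1)E_k\bigr)=k^2\nabla\Phi_k*\cX_\Om\quad\text{in }L^2(\Om)^N.
\end{equation}
The operator $-Q_0$ is the compression to $\Om$ of the orthogonal projection $\Pi$ of $L^2(\RR^N)^N$ onto gradient fields. Now $I+\Pi(\sigma-1)=(I-\Pi)+\Pi\sigma$ is block triangular with positive definite diagonal blocks, hence invertible. Since $\sigma-1$ vanishes outside $\Om$, the operator $I-Q_0(\sigma-1)$ is invertible too.

For small $k\ne0$ with $|\arg k|<3\pi/4$, the series for $K_{N/2-1}$ gives, on bounded sets,
\[
|\nabla(\Phi_k-\Phi_0)|+|\nabla^2(\Phi_k-\Phi_0)|\le C|k|\,|x|^{1-N}.
\]
Thus $\|Q_k-Q_0\|\le C|k|$. For these $k$, \eqref{LS} has a unique solution, which is holomorphic in $k$. Formula \eqref{rep} then continues $v_k$ and $w_k$ holomorphically, with values in $H^1_{\rm loc}(\RR^N)$, as solutions of the same equations. Moreover
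\begin{equation}\label{small}
\|E_k\|_{L^2(\Om)}\le C|k|^2,\qquad w_k\to1\ \text{ in }L^2(\Om)\ \text{ as }k\to0 .
\end{equation}

\subsection{The argument of $w_{i\tau}$ is constant}

If $\eta\in H^1(G)$ and $\langle f,\eta\rangle=0$, then \eqref{sep} and $u(\cdot,0)=0$ in $G$ give
\[
\int_G(\sigma\nabla w_k\cdot\nabla\eta+k^2w_k\eta)\,dx=0
\]
for $k>0$. By continuation this holds for $k=i\tau$ with small $\tau>0$. So the Neumann datum of $w_{i\tau}$ on $\pa G$ is a complex multiple of the real datum $f$. The Neumann spectrum of $-\dv\sigma\nabla$ in $G$ is discrete, so it does not contain $\tau^2$ when $\tau>0$ is small. Therefore $w_{i\tau}$ is, in $G$, a complex multiple of a real function. Choose $\theta=\theta(\tau)\in[-\pi/2,\pi/2]$ with $\im(e^{-i\theta}w_{i\tau})=0$ in $G$. By Lemma \ref{ucp},
\begin{equation}\label{phase}
\im(e^{-i\theta}w_{i\tau})=0\quad\text{in }\Om,
\end{equation}
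and by \eqref{small}, $\theta\to0$ as $\tau\to0$.

\subsection{The conductor is a ball}

We have $\im\Phi_{i\tau}(x)=c_N\tau^{N-2}j(\tau|x|)$, where $c_N\ne0$ and $j(r)=1-r^2/(2N)+\cdots$ is the even entire function proportional to $r^{1-N/2}J_{N/2-1}(r)$. Thus
\begin{equation}\label{J}
\nabla\im\Phi_{i\tau}=-\frac{c_N\tau^N}{N}\bigl(x+O(\tau^2)\bigr)\quad\text{in }C^1\text{ on bounded sets.}
\end{equation}
The field $F_\tau=-\tau^{-2}e^{-i\theta}(\sigma-1)E_{i\tau}$ is real by \eqref{phase} and bounded in $L^2$ by \eqref{small}. Formula \eqref{rep} reads
\[
-\tau^{-2}e^{-i\theta}v_{i\tau}=\Phi_{i\tau}*(e^{-i\theta}\cX_\Om+\dv F_\tau).
\]
The gradient of the left side is real in $\Om$. Taking imaginary parts, we find
\[
\sin\theta\ \nabla\operatorname{Re}\Phi_{i\tau}*\cX_\Om=\nabla\im\Phi_{i\tau}*(\cos\theta\,\cX_\Om+\dv F_\tau)\quad\text{in }\Om.
\]
By \eqref{J}, there are real numbers $a_\tau$ and bounded constant vectors $b_\tau$ such that
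\[
a_\tau\,\nabla\operatorname{Re}\Phi_{i\tau}*\cX_\Om=|\Om|\cos\theta\;x+b_\tau+O(\tau^2)\quad\text{in }\Om.
\]
Let $P=\Phi_0*\cX_\Om$. The convolution on the left tends uniformly to $\nabla P\not\equiv0$, so $a_\tau$ is bounded. Along a subsequence we obtain $a_0\nabla P=|\Om|x+b_0$. Since $\Delta P=-1$ in $\Om$, a translation gives
\begin{equation}\label{newton}
\nabla P=-x/N\quad\text{in }\Om .
\end{equation}
This classical property characterizes balls; here is a proof. Each function $(x_i\pa_j-x_j\pa_i)P$ is continuous, vanishes on $\ol\Om$, is harmonic elsewhere and tends to $0$ at infinity. So it vanishes identically. Hence $P$ and $\cX_\Om=-\Delta P$ are radial. The flux of \eqref{newton} through a sphere $\pa B_r(0)\subset\Om$ gives $|\Om\cap B_r(0)|=|B_r(0)|$. Thus $\Om$ is a ball centered at $0$.

\subsection{Conclusion of the proof}

By \eqref{phase}, $z=\im(e^{-i\theta}w_{i\tau})$ solves $\Delta z+\tau^2z=-\tau^2\sin\theta\,\cX_{\Om^c}$ in $\RR^N$. Its angular derivatives solve the homogeneous equation and vanish in $\Om$. Hence $z$ is radial.

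By \eqref{rep}, the coefficient of $v_{i\tau}$ along a real spherical harmonic of degree $l\ge1$ equals $c\,r^{1-N/2}H^{(2)}_{l+N/2-1}(\tau r)$ outside $\Om$. Since $z$ is radial, this function becomes real when multiplied by $e^{-i\theta}$. The real and imaginary parts of the Hankel function are linearly independent, so $c=0$.

Thus $w_{i\tau}$ is radial outside $\Om$. It has constant Cauchy data on $\pa\Om$, and so it is radial in $S$. This holds for all small $\tau>0$. By analyticity in $k$, the function $w_k$ is radial in $S$ for all $k>0$, and Theorem \ref{B} applies. \qed

\section{The first arrival of heat}\label{S4}

From now on $k\to+\infty$. In this section $u$ solves either problem.

\subsection{Travel time}

Let $n=n_s=\sigma_s^{-1/2}$ in $\ol\Om\setminus\ol D$, $n=n_c=\sigma_c^{-1/2}$ in $D$, and $n=\min(n_s,n_c)$ on $\pa D$. Let $T(x,y)$ be the minimum of $\int n\,ds$ over paths joining $x$ and $y$ in $\ol\Om$; it is attained because $n$ is lower semicontinuous. Put $\rho(x)=T(x,\pa\Om)$. Since $\pa D$ is $C^1$, a Lipschitz function $\psi$ satisfies $|\nabla\psi|\le n$ a.e.\ if and only if $|\psi(x)-\psi(y)|\le T(x,y)$.

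We use a form of Agmon's estimate \cite{Ag}. Let $z\ge0$ satisfy $\dv(\sigma\nabla z)\ge k^2z$ weakly in an open set $\mathcal O\subset\Om$. Let $\zeta$ be a Lipschitz cutoff with $\zeta z\in H^1_0(\mathcal O)$, and let $0<\vartheta<1$. Testing with $\zeta^2e^{-2k\vartheta T(x,\cdot)}z$ gives
\[
k^2\int\zeta^2e^{-2k\vartheta T(x,\cdot)}z^2\le C_\vartheta\int|\nabla\zeta|^2e^{-2k\vartheta T(x,\cdot)}z^2 .
\]
If $\zeta=1$ on $B_{1/k}(x)\subset\mathcal O$, local boundedness of subsolutions yields
\begin{equation}\label{agmon}
z(x)\le Ck^{N/2}\sup_{y\in\supp\nabla\zeta}z(y)\,e^{-k\vartheta T(x,y)} .
\end{equation}
The next lemma is Varadhan's formula \cite{Va} for our discontinuous coefficient.

\begin{lemma}\label{var}
$p_k=-k^{-1}\log w_k$ converges to $\rho$ uniformly on $\ol\Om$.
\end{lemma}

\begin{proof}
Apply \eqref{agmon} to $w_k\le1$, with $\zeta=1$ on $\{\rho\ge\ve\}$. Letting $\ve\to0$ and $\vartheta\to1$, we get $\liminf p_k\ge\rho$.

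A boundary barrier and Harnack's inequality at the scale $1/k$ give $w_k\ge c>0$ within distance $1/k$ of $\pa\Om$, and then $|p_k(x)-p_k(y)|\le C(|x-y|+1/k)$. So subsequences converge uniformly to Lipschitz functions $p$ vanishing on $\pa\Om$. In each phase $|\nabla p_k|^2=n^2+k^{-1}\Delta p_k$. Testing with a nonnegative cutoff and using weak lower semicontinuity gives $|\nabla p|\le n$ a.e. Hence $p\le\rho$.
\end{proof}

\subsection{Consequences of the constant flow property}

In the rest of the paper $\ol G\subset\Om$, $\Ga$ is a $C^2$ component of $\pa G$ disjoint from $\pa D$, $\nu$ points out of $G$, \eqref{cfp} holds, and
\begin{equation}\label{R}
\min_\Ga\rho=\min_{\ol G}\rho=:R .
\end{equation}
Condition \eqref{R} is automatic if $\Ga=\pa G$. It also follows from \eqref{enclose}, because then $n=n_s$ outside $G$. By \eqref{cfp}, $\pa_\nu w_k$ equals a constant $d_k$ on $\Ga$. In the next two lemmas $n$ is the constant value of $n$ near $\Ga$.

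\begin{lemma}\label{blow}
We have $\rho=R$ on $\Ga$, and $d_k>0$ for large $k$. The functions $W_k=w_k/d_k$ satisfy, uniformly on $\Ga$,
\[
nkW_k\to1,\qquad\nabla W_k\to\nu,\qquad(nk)^{-1}\nabla^2W_k\to\nu\otimes\nu .
\]
In particular $w_k(x)/w_k(x')\to1$ for all $x,x'\in\Ga$.
\end{lemma}

\begin{proof}
Let $\delta=\dist(\cdot,\Ga)$ and let $G'=\{x\in G:\delta<\ve\}$ be a thin collar. By \eqref{R}, $\rho\ge R+n\delta$ in $G'$. For large $k$, the function $\xi=2(nk)^{-1}e^{-nk\delta/2}$ satisfies $\Delta\xi\le n^2k^2\xi$ in $G'$ and $\pa_\nu\xi=1$ on $\Ga$. Lemma \ref{var} and the comparison principle for the mixed problem give
\[
w_k\le\max(d_k,0)\,\xi+e^{-k(R+n\ve/2)}\quad\text{in }\ol{G'} .
\]
At a point of $\Ga$ where $\rho=R$ this yields $d_k\ge e^{-k(R+o(1))}$. Hence $0<kW_k\le C$ in $G'$. The interior gradient estimate and Harnack's inequality give $d_k\le Ckw_k$ on $\Ga$. So $\rho\le R$ on $\Ga$.

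Let $x_k\in\Ga$ tend to $x$. By Harnack's inequality, a subsequence of $y\mapsto nkW_k(x_k+y/(nk))$ converges in $C^2_{\rm loc}$ to a solution $W\ge0$ of $\Delta W=W$ in $\RR^N$. It is bounded in $\{y\cdot\nu(x)<0\}$, and $\pa_\nu W(0)=1$. Nonnegative entire solutions have the form $\int_{\mathbb S^{N-1}}e^{\omega\cdot y}d\mu(\omega)$ with $\mu\ge0$ \cite{CL}. If $\omega\ne\nu(x)$ belonged to $\supp\mu$, then $W$ would be unbounded in the direction $\omega-\nu(x)$, which lies in that half-space. Hence $W=e^{\nu(x)\cdot y}$, and the limits follow.
\end{proof}

\begin{lemma}\label{ana}
$\Ga$ is real analytic.
\end{lemma}

\begin{proof}
Fix $k_0$ such that $d_k>0$ for $k\ge k_0$. The field $Y_k=(nk)^{-1}\nabla(W_k-W_{k_0})$ is analytic near $\Ga$ and tangent to $\Ga$, and $\nabla Y_k\to\nu\otimes\nu$ on $\Ga$. Its linearized flow has growth rates $o(1)$ on the tangent bundle of $\Ga$ and $1+o(1)$ on the normal quotient. So, for each $r$, $\Ga$ is $r$-normally hyperbolic when $k$ is large. A compact $C^1$ invariant manifold which is $r$-normally hyperbolic for a smooth flow is of class $C^r$ \cite[Theorem 4.1]{HPS}. Thus $\Ga$ is $C^\infty$.

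Let $m$ be the largest dimension of $\mathcal V_x=\operatorname{span}\{\nabla W_k(x):k\ge k_0\}$ in a connected neighborhood of $\Ga$ within its phase. By the blow-up above, there is $k_1$ with $0<|\nabla W_{k_1}|<1$ on an open subset of this neighborhood. Choose $k_2,\dots,k_m$ so that the Gram matrix $M(x)$ of the $\nabla W_{k_j}(x)$ has $\det M\not\equiv0$. Where $\det M\ne0$, there is a unique $\omega\in\mathcal V_x$ with $\omega\cdot\nabla W_{k_j}=1$ for all $j$, and $|\omega|^2=\sum_{i,j}(M^{-1})_{ij}$.

On $\Ga$ we have $\nu=\lim\nabla W_k\in\mathcal V_x$, so $\omega=\nu$. Where $|\nabla W_{k_1}|<1$ we have $|\omega|>1$. Therefore $(\det M)^2(|\omega|^2-1)$ extends to a nontrivial analytic function vanishing on $\Ga$. A $C^\infty$ manifold contained in an analytic set of the same dimension is analytic \cite[Chapter VI, Proposition 3.11]{Ma}.
\end{proof}

\subsection{Construction of barriers along a ray}

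We now compute the leading WKB amplitude. The barriers are in the spirit of \cite[Section 5]{CMS}, but they cross the interface and need only $C^2$ boundaries.

\begin{lemma}\label{amp}
Suppose that the minimizing path from $\pa\Om$ to $x\in\Ga$ is unique. Suppose that it is a segment avoiding $\ol D$, or a segment in the shell followed by one in the core, both transversal to $\pa D$. Assume that near this path $\rho$ is $C^2$ up to the boundary in each phase, with $|\nabla\rho|=n$. Define $A$ along the path by
\[
2\nabla\rho\cdot\nabla A+A\Delta\rho=0,\qquad A=b\ \text{ on }\pa\Om,\qquad A_c=\frac{2Z_s}{Z_s+Z_c}A_s\ \text{ on }\pa D .
\]
Here $Z_s,Z_c>0$ are the two values of $\sigma\pa_\mu\rho$ at the crossing point, and $\mu$ is the normal pointing into $D$. Then $e^{kR}w_k(x)\to A(x)$.
\end{lemma}

\begin{proof}
We treat the case of a crossing; otherwise only the term $F_s$ below is needed. Regard $A_s,A_c$ as functions of $\rho$ and extend them smoothly. Let $\delta$ be a $C^2$ defining function of $\pa D$, positive in $\ol\Om\setminus\ol D$, with $\nabla\delta=-\mu$ on $\pa D$. Put $p=Z_s/\sigma_s$. For small $\alpha>0$ and either sign, set
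\[
F_s=A_s(\rho)e^{\pm\alpha(1+\rho)},\qquad F_c=A_c(\rho)e^{\pm\alpha(2+\rho)} .
\]
Let $w^\pm=a^\pm e^{-k\rho}$, where $a^\pm=F_c$ in the core and
\[
a^\pm=F_s+(F_c-F_s)e^{-2pk\delta}\pm\alpha^2\bigl(e^{-pk\delta}-e^{-2pk\delta}\bigr)\quad\text{in the shell.}
\]
These functions are continuous across $\pa D$. We work in a tube around the path. With $\alpha$ fixed, $o(1)$ denotes a quantity which is small when the neighborhood considered is small and $k$ is large.

In each phase $(\sigma\Delta-k^2)(ae^{-k\rho})=k\sigma e^{-k\rho}\mathcal Aa$, where $\mathcal Aa=k^{-1}\Delta a-2\nabla\rho\cdot\nabla a-a\Delta\rho$. The transport equation gives $\mathcal AF=\mp2n^2\alpha F+o(1)$ for $F=F_s$ and $F=F_c$ in their phases. Near the crossing point $\nabla\rho\cdot\nabla\delta=-p+o(1)$, so the exponential terms contribute $k(\mp\alpha^2p^2+o(1))e^{-pk\delta}$. Away from that point they are exponentially small. Hence $\pm\mathcal Aa^\pm<0$ in a thin tube. On $\pa D$,
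\[
\sigma_s\pa_\mu w^\pm|_{S}-\sigma_c\pa_\mu w^\pm|_{D}=ke^{-k\rho}Z_s\bigl[2F_s(e^{\pm\alpha}-1)\mp\alpha^2+o(1)\bigr],
\]
which has the sign $\pm$. So $w^+$ is a weak supersolution and $w^-$ a weak subsolution. Also $w^-<w_k<w^+$ on the part of $\pa\Om$ in the tube.

Apply \eqref{agmon} to $z=\max\{\pm(w_k-w^\pm),0\}$, with $\zeta$ supported in the tube and equal to $1$ near the path. Lemma \ref{var} gives $z\le e^{-k(\rho-o(1))}$. Uniqueness of the path gives $\rho+T(x,\cdot)>R$ on $\supp\nabla\zeta$. Taking $\vartheta$ close to $1$, we get $z(x)=o(e^{-kR})$. Finally let $\alpha\to0$.
\end{proof}

\section{The constant flow property in the shell}\label{S5}

\subsection{Preliminary lemmas}

For the moment $\Ga$ may lie in either phase. Since $\rho=R$ on $\Ga$, a minimizing path from $x\in\Ga$ to $\pa\Om$ is a fastest path from $\ol G$ to $\pa\Om$. So it starts in the direction $\nu(x)$, never returns to $\ol G$, and is straight until it meets $\pa D\cup\pa\Om$. Let $h(x)$ be the length of this first segment. Minimality gives $1+s\kappa_j(x)>0$ for $0\le s<h(x)$.

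Let $\Ga_0$ be the set of $x$ for which the segment ends on $\pa\Om$. Let $\Ga_1$ be the set for which it ends transversally on $\pa D$. These sets are disjoint and open, and $h$ is continuous on each.

\begin{lemma}\label{rays}
{\rm(1)} If $\Ga$ lies in the phase of smaller conductivity, then $\Ga=\Ga_0$ or $\Ga=\Ga_1$.

{\rm(2)} If $\Ga=\Ga_1$, then $\mathcal U=\{x+s\nu(x):x\in\Ga,\ 0<s<h(x)\}$ is a component of $\Om\setminus(\Ga\cup\pa D)$, and $\Ga\subset D$.
\end{lemma}

\begin{proof}
(1) Suppose that a first segment ends tangentially on $\pa D$. Replace its last piece of length $\ve$ by a step of length $o(\ve)$ to $\pa D$, followed by a path along $\pa D$. The time drops from $\ve\max(n_s,n_c)$ to $\ve\min(n_s,n_c)+o(\ve)$, a contradiction. So $\Ga=\Ga_0\cup\Ga_1$, and $\Ga$ is connected.

(2) The set $\mathcal U$ is open and connected, avoids $\Ga\cup\pa D$, and has its boundary in $\Ga\cup\pa D$. Hence it is a component. If $\Ga\subset S$, then $S\setminus\Ga$ has just one component on each side of $\Ga$, since $S$ is connected. The one on the side of $\nu$ reaches $\pa\Om$, because the minimizing paths end on that side. It cannot be $\mathcal U$.
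\end{proof}

\begin{lemma}\label{free}
If $\Ga_0\ne\varnothing$, then $\Ga$ is a sphere. If $\Ga_0=\Ga$, then $\Om$ and $D$ are concentric balls.
\end{lemma}

\begin{proof}
Let $x\in\Ga_0$, so that $h(x)=L:=R/n_s$. Lemma \ref{hess}, with $M_0=\Ga$ and $M_1=\pa\Om$, gives $1+L\kappa_j(x)>0$. Thus $(x',s)\mapsto x'+s\nu(x')$ defines coordinates near the closed segment, in which $\rho=R-n_ss$. By Lemma \ref{amp},
\[
e^{kR}w_k(x)\to b\prod_j\bigl(1+L\kappa_j(x)\bigr)^{1/2}.
\]
By Lemma \ref{blow}, $\prod_j(1+L\kappa_j)$ is a positive constant on $\Ga_0$. By Lemma \ref{ana} it is the same constant on $\Ga$. No factor can vanish, so all factors stay positive. Theorem \ref{C} shows that $\Ga$ is a sphere.

If $\Ga_0=\Ga$, the points $x+L\nu(x)$ form a concentric sphere $\Ga'\subset\pa\Om$. The region between $\Ga$ and $\Ga'$ lies in $S$. The region beyond $\Ga'$ lies in $\Om^c$, since $\Om$ is connected. Hence, on the side of $\Ga$ to which $\nu$ points, $w_k$ solves a uniquely solvable, rotation invariant problem with Neumann datum $d_k$. So $w_k$ is radial there, and Theorem \ref{B} applies.
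\end{proof}

\subsection{Proof of Theorem \ref{T2}}

The minimizing paths do not return to $\ol G\supset\ol D$. Hence $\Ga_0=\Ga$, and Lemma \ref{free} applies. \qed

\subsection{Proof of Theorem \ref{T3} when $\Ga\subset S$}

In case (b), Lemma \ref{rays} gives $\Ga_0=\Ga$, and Lemma \ref{free} applies. In case (a), either $\ol D\subset G$ and Theorem \ref{T2} applies, or $\ol D\cap\ol G=\varnothing$. In the latter case take a point of $\ol G$ farthest from $D$. By convexity it lies on $\Ga$, and its outward normal half-line misses $\ol D$. So $\Ga_0\ne\varnothing$, and $G$ is a ball contained in $S$. Having constant Neumann data, $w_k$ is radial in $G$, and Theorem \ref{B} applies. \qed

\section{The constant flow property in the core}\label{S6}

We now prove Theorem \ref{T3} when $\Ga\subset D$. Since $S$ is connected, $\ol G\subset D$. We have $\Ga=\Ga_1$, by convexity in case (a) and by Lemma \ref{rays} in case (c). Since $D$ is connected, $D=\ol G\cup\mathcal U$. Thus $\pa D$ consists of the points $q(x)=x+h(x)\nu(x)$, and $\rho(q(x))=R-n_ch(x)$.

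Fix a maximum point $x_0$ of $h$. We shall prove that
\begin{equation}\label{goal}
h\text{ is constant near }x_0 .
\end{equation}

\subsection{Regularity near the thinnest part of the shell}

The point $q_0=q(x_0)$ minimizes $\rho$ on $\ol D$. So the minimizing path continues along a shortest segment $[q_0,y_0]$ from $\ol D$ to $\pa\Om$. The function $n_c|x-q|+n_s|q-y|$ on $\Ga\times\pa D\times\pa\Om$ has the local minimum $R$ at $(x_0,q_0,y_0)$. Hence the path is a single segment, normal to the three surfaces. We call it the \emph{axis}.

By Lemma \ref{hess}, $q_0$ is a focal point of neither $\Ga$ nor $\pa\Om$. So $r=n_s\dist(\cdot,\pa\Om)$ is $C^2$ near $[q_0,y_0]$, and the normal coordinate $s_\Ga$ of $\Ga$ is analytic near $[x_0,q_0]$. Near the axis,
\begin{equation}\label{rho}
\rho=R-n_cs_\Ga\ \text{ in the core},\qquad\rho=r\ \text{ in the shell.}
\end{equation}
Only the second formula needs proof. Let $q\in\pa D$ be near $q_0$. Its shortest segment to $\pa\Om$ stays in the shell, so $\rho(q)\le r(q)$. Let $q'$ be the last point in $\ol D$ of a minimizing path from $q$ to $\pa\Om$. It is near $q$, because $\rho(q')\ge\rho(q_0)$. The tangential gradient of $r$ on $\pa D$ is small there, so $q'\neq q$ would give
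\[
\rho(q)\ge r(q')+\min(n_s,n_c)|q-q'|>r(q).
\]
Hence the shortest segment is the only minimizing path. These segments fill the shell near the axis, which proves \eqref{rho}.

Lemmas \ref{amp} and \ref{blow} now apply to each $x\in\Ga$ near $x_0$. Let $y\in\pa\Om$ be the end of its path, $s=|y-q(x)|$, $\nu_\Om$ the outward normal, and $H=\nabla\nu_\Om$ the shape operator. Then
\begin{equation}\label{MA}
\det\bigl(I-sH(y)\bigr)^{-1/2}\,\frac{2Z_s}{Z_s+Z_c}\prod_j\bigl(1+h(x)\kappa_j(x)\bigr)^{1/2}=\text{const},\qquad I-sH>0 .
\end{equation}
Every quantity here except $H$ is an analytic function of $(y,\nu_\Om(y))$. Indeed, $s$ solves $n_ss+n_cs_\Ga(y-s\nu_\Om)=R$, whose derivative in $s$ is $n_s-n_c\ne0$ on the axis. This determines $q$, $x$ and $h$. By \eqref{rho}, the normal to $\pa D$ is parallel to $n_s\nu_\Om(y)-n_c\nu(x)\ne0$, which determines $Z_s$ and $Z_c$.

Thus \eqref{MA} is an analytic elliptic equation of Monge--Amp\`ere type for $\pa\Om$. Its $C^2$ solutions are analytic \cite[Lemma 17.16]{GT}, \cite{Mo}. So $\pa\Om$ is analytic near $y_0$, and $\pa D=\{r+n_cs_\Ga=R\}$ is analytic near $q_0$.

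\subsection{Introducing a wave equation}

Let $U$ solve $U_{tt}=\dv(\sigma\nabla U)$ in $\Om\times\RR$, with $U=\delta(t)$ on $\pa\Om$ and $U=0$ for $t<0$; from now on $\delta$ is the Dirac mass. It is a distribution in $t$ with values in $H^1(\Om)$, and $\int e^{-kt}U\,dt=w_k$. Hence $\pa_\nu U=m(t)$ on $\Ga$ for a scalar distribution $m$. By finite speed of propagation, $U=0$ for $t<\rho(x)$.

Near $(x_0,R)$, the wave $U$ is determined by the equation and the boundary condition near the set $\{(z,t):\rho(z)\le t\le R+\ve-T(z,x_0)\}$. As $\ve\to0$ this set shrinks to the graph of $\rho$ over the axis. There the surfaces are analytic, the incidence is normal, and there is no focal point. The progressing wave expansion therefore applies, with leading term $A\,\delta(t-\rho)$ and $A$ as in Lemma \ref{amp}. It gives
\[
m(t+R)=c_1\delta'(t)+c_2\delta(t)+m_1(t)+m_2(t),\qquad c_1=n_cA(x_0)>0,
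\]
with $m_1$ bounded and supported in $[0,\infty)$, and $m_2$ supported in $[\ve,\infty)$. The sum of the first three terms has a convolution inverse supported in $[0,\infty)$, by a Volterra series. So has $m(\cdot+R)$, by a Neumann series in $m_2$ which is finite on bounded intervals.

Convolving $U$ in time with this inverse, we obtain a solution $V$ of the same wave equation such that, for some scalar distribution $g$,
\begin{equation}\label{V}
V=g(t)\ \text{ on }\pa\Om,\qquad\pa_\nu V=\delta(t-R)\ \text{ on }\Ga,\qquad V=0\ \text{ for }t<\rho(x).
\end{equation}

Call a ray \emph{singular} if it lies in the wave front set of $V$, and \emph{regular} otherwise. We use two classical facts on propagation of singularities.

\emph{Transversal rays} (\cite{Ta}, \cite[Section 24.2]{Ho}). On one side of a smooth surface, near a covector corresponding to transversal rays, a solution splits microlocally into an incident and a reflected wave. Each ray is singular exactly when the trace of its wave is. The normal derivatives are obtained from the traces by elliptic operators with opposite principal symbols. Consequently:
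\begin{itemize}
\item[(P1)] If the Dirichlet datum is regular at the covector, the two rays are both regular or both singular. The same holds for the Neumann datum. If the datum is singular, at least one ray is singular.
\item[(P2)] Of the four rays which meet at $\pa D$ with the same tangential covector near the axis, if two are regular then all are.
\end{itemize}
For (P2), the transmission conditions form a system for the four traces whose symbol has, up to signs, the columns $(1,\pm Z_s)$ and $(1,\pm Z_c)$. Here $Z_s,Z_c$ are close to $\sqrt{\sigma_s}\ne\sqrt{\sigma_c}$, so any two columns are independent.

\emph{Generalized rays} (Melrose and Sj\"ostrand \cite{MeS}). In a smooth domain with the homogeneous Neumann condition, the wave front set is a union of maximal generalized billiard rays. If no line has contact of infinite order with the boundary, these rays define a continuous reversible flow \cite[Section 24.3]{Ho}. This is the case in $G$, because $\Ga$ is compact and analytic. By \eqref{V}, just after time $R$ the singular rays in $G$ are exactly the inward normals. Therefore:
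\begin{itemize}
\item[(P3)] The singular rays in $G$ are exactly the generalized billiard rays issued normally from $\Ga$ at time $R$. For $t>R$ they form, in phase space times time, a closed embedded copy $\Lambda$ of $\Ga\times(R,\infty)$.
\end{itemize}
So singularities split at $\pa D$, but they never split in $G$. We shall show that these two facts are compatible only if \eqref{goal} holds.

\subsection{The echoes near the axis}

Call a ray near the axis \emph{descending} if it moves from $\pa\Om$ towards $\Ga$, and \emph{ascending} otherwise. Consider triples $z=(y,\eta,t)$, with $y\in\pa\Om$ near $y_0$, $\eta$ a small tangent vector at $y$, and $t\in\RR$. Each $z$ labels the ascending ray which arrives at $y$ at time $t$ and the descending ray which leaves from there; $\eta$ is the tangential part of $n_s$ times the unit direction.

Follow the descending ray from $z$. Let $Bz$ be its return to $\pa\Om$ after reflection at $\pa D$. Let $Kz$ be its return after refraction at $\pa D$, reflection at $\Ga$ and refraction again. Put $C=B^{-1}K$. These local analytic diffeomorphisms commute with time translations. On the axis $\{(y_0,0,t)\}$, the maps $B$, $C$, $K$ add the respective times
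\[
\beta=2\rho(q_0),\qquad\gamma=2R-\beta>0,\qquad\beta+\gamma .
\]
Write $\Sigma_t=\{(y,0,t):y\text{ near }y_0\}$. By \eqref{rho}, $K\Sigma_t=\Sigma_{t+2R}$.

Let $X$ be the closed set of those $z$ whose descending ray has a singular refraction into the core. Put $O=X\setminus\Sigma_0$. Since $V$ solves the wave equation across $\Ga$, we have $z\in X$ exactly when the straight continuation of that refracted ray into $G$ lies in $\Lambda$.

\begin{lemma}\label{echo}
{\rm(1)} If the germ of $X$ at a point of the axis contains a smooth germ of dimension $N-1$, then the two germs coincide.

{\rm(2)} There is $\ell\in(0,\infty]$ such that $X$ meets the axis exactly at the times $0,\ell,2\ell,\dots$ (only at $0$ if $\ell=\infty$). Its germ at time $0$ is $\Sigma_0$. If its germ at time $\ell$ is $\Sigma_\ell$, then its germ at time $j\ell$ is $\Sigma_{j\ell}$ for every $j$.

{\rm(3)} If $\eta\ne0$ or $t\notin\sing g$, then $z=(y,\eta,t)$ cannot belong to exactly one of the four sets
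\[
X,\qquad BX,\qquad CO,\qquad KO .
\]
If $\eta=0$ and $t\in\sing g$, then $z$ belongs to at least one of them.
\end{lemma}

\begin{proof}
(1) Just inside $G$, the rays of the smooth germ sweep out an $N$-dimensional manifold contained in $\Lambda$. By invariance of domain it is open in $\Lambda$.

(2) By reversibility, $(y,0,t)\in X$ if and only if the billiard ray issued normally from the corresponding point $x\in\Ga$ is again normal to $\Ga$ after time $t\ge0$. After a normal impact a ray retraces itself. So the times of normal impact are the multiples of the first one. Apply this to $x_0$, and then to the points near $x_0$.

(3) Consider the ascending ray in the core whose refraction arrives at $Kz$. By \eqref{V} and (P1), applied on the outer side of $\Ga$, for $z\notin\Sigma_0$ it is singular exactly when $z\in X$. For $z\in\Sigma_0$ it is regular, since it comes out of $G$, where $V=0$ for $t<R$. So the singular ascending rays in the core are labeled by $KO$.

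The descending shell ray from $z$ meets two core rays at $\pa D$. They are singular when $z\in X$ and when $Bz\in KO$, respectively. By (P2), the shell ray is regular if $z$ lies in neither of $X$, $CO$, and singular if $z$ lies in exactly one. Applied at $B^{-1}z$, the same argument gives the same statement for the ascending shell ray arriving at $z$, with the sets $BX$, $KO$. Now use (P1) on $\pa\Om$.
\end{proof}

Let $\mathcal L_j$ be the germ of $B^j\Sigma_0$ at the axis, with the time coordinate deleted. The maps $B$, $C$, $K$ act on such germs.

\begin{lemma}\label{sheets}
If \eqref{goal} fails, then
\[
\mathcal L_j\ne\mathcal L_0\quad(j\ge1),\qquad C\mathcal L_0\ne\mathcal L_1,\qquad C\mathcal L_1\ne\mathcal L_j\quad(j\ge0).
\]
\end{lemma}

\begin{proof}
Let $\varphi\ge0$ be an analytic germ on $\pa\Om$ with $\varphi(y_0)=0$. Define
\begin{align*}
\mathcal B\varphi(y)&=\min\bigl\{\varphi(y')+n_s|y'-q|+n_s|q-y|\bigr\}-\beta,\\
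\mathcal K\varphi(y)&=\min\bigl\{\varphi(y')+n_s|y'-q'|+n_c|q'-x|+n_c|x-q|+n_s|q-y|\bigr\}-2R,
\end{align*}
where $y'\in\pa\Om$, $q,q'\in\pa D$ and $x\in\Ga$ vary near the axis. As functions of all the points, including $y$, both expressions are minimal on the axis. By Lemma \ref{hess} the minimizers are unique and analytic in $y$. So $\mathcal B\varphi$ and $\mathcal K\varphi$ are again nonnegative analytic germs vanishing at $y_0$. By Fermat's principle, $B$ and $K$ map the graph of $\nabla\varphi$ onto the graphs of $\nabla\mathcal B\varphi$ and $\nabla\mathcal K\varphi$.

Thus $\mathcal L_j$ is the graph of $\nabla\varphi_j$, where $\varphi_j=\mathcal B^j0$. Since $\mathcal B$ preserves order, $0=\varphi_0\le\varphi_1\le\varphi_2\le\cdots$. If $\varphi_1\equiv0$, every normal ray from $\pa\Om$ returns normally. It then retraces itself, since only one nearby normal passes through each point near $q_0$. So it is normal to $\pa D$, the function $r$ is constant on $\pa D$ near $q_0$, and \eqref{goal} holds. Hence $\varphi_1\not\equiv0$, which proves the first claim.

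The second claim is equivalent to $K\mathcal L_0\ne\mathcal L_2$, and $K\mathcal L_0=\mathcal L_0$. The third is equivalent to $\mathcal K\varphi_1\ne\varphi_{j+1}$. Going from $y$ to $\Ga$ and back along the minimizing path shows that $\mathcal K\varphi_1(y)\le\varphi_1(y)$. Where $\nabla\varphi_1(y)\ne0$, this competitor is not critical in $y'$. At such points $\mathcal K\varphi_1<\varphi_1\le\varphi_{j+1}$.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{T3}}

Suppose that \eqref{goal} fails. We examine the germs of the four sets in Lemma \ref{echo}(3) at points of the axis. The sets $BX$, $CO$, $KO$ first meet the axis at the times $\beta$, $\ell+\gamma$, $\ell+\beta+\gamma$. We use repeatedly that two distinct germs of analytic manifolds of equal dimension meet in a nowhere dense subset of each. In particular, points with $\eta\ne0$ are dense in $B^j\Sigma_0$, $j\ge1$, and in $CB\Sigma_0$.

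\emph{Case $\ell>\beta$.} At time $\beta$ the only nonempty germ is $BX=B\Sigma_0$. This contradicts Lemma \ref{echo}(3).

\emph{Case $\ell<\beta$.} At time $\ell$ only $X$ is present. Lemma \ref{echo}(3) gives first $\ell\in\sing g$, and then $\Sigma_\ell\subset X$. By Lemma \ref{echo}(1) and (2), the germ of $X$ at each time $j\ell$ is $\Sigma_{j\ell}$. Hence at time $\beta$ the germs of $X$ and $KO$ lie in $\{\eta=0\}$, and that of $CO$ is empty or equal to $C\Sigma_{\beta-\gamma}$. The points of $B\Sigma_0$ with $\eta\ne0$ must lie in $CO$. So $\mathcal L_1=C\mathcal L_0$, contrary to Lemma \ref{sheets}.

\emph{Case $\ell=\beta$.} Before time $\beta+\gamma$ only $X$ and $BX$ are present, so they have the same points with $\eta\ne0$. As $X$ is closed, Lemma \ref{echo}(1) and induction show that the germ of $X$ at time $j\beta$ is $B^j\Sigma_0$ whenever $j\beta<\beta+\gamma$.

At time $\beta+\gamma$ the germ of $CO$ is $CB\Sigma_0$, and $KO$ is absent. If $\gamma$ is not a multiple of $\beta$, then $X$ and $BX$ are absent too, contrary to Lemma \ref{echo}(3). If $\gamma=j\beta$, the germ of $BX$ is $B^{j+1}\Sigma_0$, which differs from $CB\Sigma_0$ by Lemma \ref{sheets}. A dense subset of each of these two germs lies outside the other and outside $\{\eta=0\}$. By Lemma \ref{echo}(3), $X$ contains both germs. This contradicts Lemma \ref{echo}(1).

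We have proved \eqref{goal}. The set of maximum points of $h$ is therefore open and closed, so $h$ is constant on $\Ga$. Every minimizing path is then an axis, all of the same length $L$, and $Z_s=\sqrt{\sigma_s}$, $Z_c=\sqrt{\sigma_c}$. The eigenvalues of $I-sH$ are $(1+h\kappa_j)/(1+L\kappa_j)$. Hence \eqref{MA} says that all $1+L\kappa_j$ are positive and that their product is constant. By Theorem \ref{C}, $\Ga$ is a sphere. So $D=\ol G\cup\mathcal U$ is a ball with the same center. The points $x+L\nu(x)$ form a concentric sphere in $\pa\Om$ which encloses only points of $\Om$. Since $\Om$ is connected, it is the ball bounded by this sphere. \qed

\end{document}
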